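\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\rKh}{\widetilde{\Kh}}

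\title[Khovanov rank and concordance]{The rank of Khovanov homology modulo 4\\ is not a concordance invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield, Gong, Hockenhull, Marengon and Willis conjectured that the reduced Khovanov homology of a ribbon knot has rank 1 modulo 4, and that, away from characteristic 2, the unreduced homology has rank 2 modulo 4. We disprove both conjectures over every field for which they were made. More generally, we determine all the parities that the numbers of torsion summands in the Bar-Natan homology of a ribbon knot can have: the only constraint is the one imposed by the Jones polynomial and the Rasmussen invariant. The proof uses no computer calculations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The determinant of a slice knot is an odd square, and it is natural to look for a trace of this fact in the size of Khovanov homology \cite{Kh00}. Fix a field $\F$, and write $\Kh_\F$ and $\rKh_\F$ for the unreduced and reduced theories. Dunfield, Gong, Hockenhull, Marengon and Willis showed that the rank of $\rKh_\Q$ of a ribbon knot need not be 1 modulo 8, and proposed the following replacement.

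\begin{conjecture}[{\cite[Conjectures 1.3(b) and 1.10]{DGHMW}}]\label{conj}
Let $\F$ be $\Q$ or $\F_p$, and let $R\subset S^3$ be a ribbon knot. Then:
\begin{enumerate}[(a)]
\item $\rk\rKh_\F(R)\equiv1\pmod 4$;
\item $\rk\Kh_\F(R)\equiv2\pmod 4$, provided that $\F\neq\F_2$.
\end{enumerate}
\end{conjecture}

They tested this on 2.4 million ribbon knots, and proved that part (a) is equivalent to the concordance invariance of $\rk\rKh_\F$ modulo 4. The resulting homomorphism would obstruct the sliceness of the Piccirillo knot, and they suggested it as a substitute for the $s$-invariant in the search for exotic 4-spheres. We show that no such homomorphism exists.

\begin{theorem}\label{thm:false}
Let $\F$ be any field.
\begin{enumerate}[(a)]
\item There is a ribbon knot $R$ with $\rk\rKh_\F(R)\equiv3\pmod4$.
\item If $\operatorname{char}\F\neq2$, there is a ribbon knot $R$ with $\rk\Kh_\F(R)\equiv0\pmod4$.
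\end{enumerate}
\end{theorem}

This also disproves the concordance statements \cite[Conjectures 1.4(b) and 1.11]{DGHMW}. Taking $\F=\F_2$, it answers in the negative \cite[Question 1.6]{DGHMW}, which asks whether the congruence modulo 8 holds over that field.

Both parts follow from one result about reduced Bar-Natan homology. For a knot $K$, this is an $\F[H]$-module of the form
\[
\F[H]\oplus\bigoplus_{m\geq1}\bigl(\F[H]/H^m\bigr)^{t_m(K)},
\]
and each $t_m$ is additive modulo 2 under connected sum. Conjecture~\ref{conj} says that $\sum_m t_m$ and $t_1$ are even for ribbon knots. There is one true relation of this kind, which involves Rasmussen's invariant \cite{Ras10} over $\F$:
\begin{equation}\label{eq:s}
\sum_m m\,t_m(K)\equiv s_\F(K)/2\pmod2.
\end{equation}
We prove that it is the only one.

\begin{theorem}\label{thm:parity}
Let $\F$ be a field, and let $(\epsilon_m)_{m\geq1}$ be a finitely supported sequence in $\Z/2\Z$. There is a ribbon knot $R$ with $t_m(R)\equiv\epsilon_m\pmod 2$ for all $m$ if and only if $\sum_m m\epsilon_m=0$.
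\end{theorem}

Taking connected sums gives the following.

\begin{corollary}
Every concordance class realises every finitely supported sequence of parities allowed by \eqref{eq:s}. In particular, a function of the parities of the $t_m$ is a concordance invariant only if it is a function of $s_\F/2$ modulo $2$.
\end{corollary}

\subsection{The construction}
A band attached to a knot $J$ filters $V=\rKh_\F(J)$: one twists the band, and takes the images of the saddle maps to $J$. Call a subspace a \emph{plateau} if the filtration is equal to it for a long range of twisting numbers. Let $T$ be the tangle complementary to the band, and let $\overline T$ be its reflection. The product $T\overline T$ is concordant to the trivial tangle, and it induces essentially the tensor product filtration on $V\otimes V^*$. If $V$ has a plateau of odd dimension followed by one of even dimension, then a suitable rational closure of $T\overline T$ has the wrong rank modulo 4.

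To produce such plateaus, we show that the image of the homology of $J$ with infinite twists inserted in any given places is a plateau for some band. We apply this twice, starting from a knot with two ribbon discs that induce independent classes.

\subsection{Comparison with earlier work}
Lipshitz and Sarkar proved Conjecture~\ref{conj}(a) for fusion number 1 when $\F\neq\F_2$ \cite[Theorem 1.8]{DGHMW}, using that $t_m=0$ for $m\geq2$ in that case. A counter-example to part (b) must have $t_m\neq0$ for some $m\geq3$. Knots with that property were found by computer in \cite{MM20,Sch24}. The difficulty here is to control the parity of the \emph{total} number of summands, and to do so within a concordance class.

Several of our tools are known. The infinite twist complexes are those of Rozansky \cite{Roz10} and Cooper-Krushkal \cite{CK12}; see also \cite{Wil21}. Lemma~\ref{lem:slide} is a form of the basepoint-moving argument of \cite{HN13,BLS17}, and the maps $\varphi,\psi$ of Section~\ref{sec:clasp} are versions of the crossing change maps of \cite{Ali19,AD19}. The effect of twisting a band was studied by Watson \cite{Wat17}, and the jumps of our filtration are suggested by the slopes of the multicurves of \cite{KWZ19}, although we do not use that theory. Producing distinct ribbon discs by permuting connected summands is an idea from knot Floer homology \cite{JZ20}.

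\subsection{Scope}
Our knots depend on $\F$, although an example for Theorem~\ref{thm:false} over $\Q$ works over all but finitely many $\F_p$. They involve several very large twisting parameters, and we do not exhibit a particular diagram. We say nothing about the knot Floer conjectures of \cite{DGHMW}.

\subsection{Organisation}
In Section~\ref{sec:background}, we fix conventions. In Section~\ref{sec:twist}, we study the filtration defined by a band, and in Section~\ref{sec:probe}, we construct bands with prescribed plateaus. In Section~\ref{sec:J}, we build the knot $J$. In Section~\ref{sec:proof}, we prove Theorems~\ref{thm:false} and~\ref{thm:parity}.

\section{Background}\label{sec:background}

\subsection{Bar-Natan homology}
We use dotted cobordisms over $\F[H]$ \cite{BN05,Kh06}. A dot $x$ satisfies $x^2=Hx$, and a tube between two sheets equals $x_1+x_2-H$. The reduced complex $C(K)$ is the quotient by the dot at a basepoint, and setting $H=0$ gives $\rKh_\F(K)$. Connected sum gives the tensor product, and mirroring gives the dual. A cobordism of long knots induces a chain map, well defined up to sign and homotopy \cite{BN05}. All maps are homogeneous in the quantum grading, whose shifts we suppress. The word \emph{degree} refers to the homological grading.

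A complex is \emph{minimal} if its differential is divisible by $H$. A minimal model of $C(K)$ has a \emph{standard basis}, consisting of one free generator and $t_m(K)$ \emph{arrows} of length $m$, that is, pairs with $d(\text{source})=H^m\cdot\text{target}$. The \emph{torsion order} is the largest length. We have
\begin{equation}\label{eq:ranks}
\rk\rKh_\F=1+2\sum_{m\geq1}t_m,\qquad
\rk\Kh_\F=2+2t_1+4\sum_{m\geq2}t_m\quad(\operatorname{char}\F\neq2).
\end{equation}
The second formula holds because the Lee complex over $\F[X]$ has the same decomposition \cite[Section 3]{Sch24}, and $\Kh_\F$ is obtained from it by setting $X^2=0$. The Jones polynomial is $q^{s_\F}$ plus a term $\pm q^j(1-q^{2m})$ for each arrow. Its derivative at $q=1$ vanishes, which gives \eqref{eq:s}. The tensor product of two arrows is a sum of two arrows of the same length, so $t_m$ is additive modulo 2.

For a minimal complex $C$, put $V=C/HC$. Let $\cB_m\subset V$ be spanned by the targets of arrows of length at most $m$, and let $\cZ_m\subset V$ be spanned by all basis vectors except the sources of those arrows. These subspaces are preserved by chain maps, and $\cB_m(C^*)=\cZ_m(C)^\perp$. The pages $\cE_m=\cZ_{m-1}/\cB_{m-1}$ satisfy the K\"unneth formula. The operator $\Phi=d/H$ on $V$ has kernel $\cZ_1$ and image $\cB_1$.

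\subsection{Slots}
A \emph{slot} in a diagram is a disc containing two parallel arcs, which we draw horizontally. Call this tangle $I$, with dots $x_t,x_b$, and call the other crossingless tangle $B$, with dots $x_l,x_r$. A slot can be filled with any complex of such tangles, and these complexes multiply by horizontal concatenation.

Normalise the two crossings as $\sigma=[B\to I]$ and $\sigma^{-1}=[I\to B]$, with $B$ in degree 0. Reidemeister moves give $\sigma^a\sigma^b\simeq\sigma^{a+b}$ and $\sigma^aB\simeq B\simeq B\sigma^a$, with no shift in degree. For $a\geq1$, the standard simplifications are
\begin{equation}\label{eq:twist}
\sigma^a\simeq[B\to\dots\to B\to I],\qquad \sigma^{-a}\simeq[I\to B\to\dots\to B].
\end{equation}
Here the $B$ farthest from $I$ is in degree 0, and $I$ is in degree $a$ or $-a$, respectively. The maps between copies of $B$ are alternately $x_l-x_r$ and $x_l+x_r-H$, the former being nearest to $I$.

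\subsection{Marked points}
Suppose that we tensor the complex of a diagram, over the dots at some marked points, with a bounded above complex $M$ of free modules. One example is a slot filled with copies of $B$ joined by dots; the marked points are the two caps. Another is the basepoint, with $M$ the periodic free resolution of $\F[H][x]/(x)$.

\begin{lemma}\label{lem:slide}
Moving a marked point past a crossing, and replacing its dot $x$ by $H-x$, gives an isomorphic complex. The isomorphism is natural for changes made away from the crossing. It preserves the filtration by the degree in $M$, and is the identity on the graded pieces.
\end{lemma}

\begin{proof}
Let $x,x'$ be the dots before and after the move. Write the differential as $d+\delta_0+x\delta_1$, where $d$ is the differential of the diagram. Then $\delta_0\delta_1+\delta_1\delta_0+H\delta_1^2=0$. The reverse saddle $\chi$ at the crossing anticommutes with the $\delta_i$, and satisfies $\chi^2=0$, $x\chi=x'\chi$ and $d\chi+\chi d=x+x'-H$. These identities give
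\[
\bigl(d+\delta_0+(H-x')\delta_1\bigr)(1+\chi\delta_1)=(1+\chi\delta_1)(d+\delta_0+x\delta_1).\qedhere
\]
\end{proof}

In particular, marked points can be carried through isotopies. For the basepoint, the quotients by $x$ and by $H-x$ are identified by the automorphism $(x,H)\mapsto(x-H,-H)$. This is the identity modulo $H$, and the sign of $H$ will be immaterial.

\subsection{Projectors}
Let
\[
P=[\,\cdots\xrightarrow{x_l-x_r}B\xrightarrow{x_l+x_r-H}B\xrightarrow{x_l-x_r}B\,],
\]
ending in degree 0, and let $\Pi$ be the cone of the saddle map $P\to I$. Since $P$ is the periodic resolution of the diagonal bimodule, $x_l\simeq x_r$ on $P$, and $\Pi B$ and $B\Pi$ are contractible. Hence $\Pi\sigma^{-a}$ is equivalent to $\Pi$ with degrees lowered by $a$.

For a set $S$ of slots in a pointed knot diagram $D$, let $\cH(D;S)$ be the reduced homology at $H=0$ with $P$ in each slot of $S$. It is finite dimensional in each degree. Put
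\[
\Img(S)=\im\bigl(\cH(D;S)\to\rKh_\F(D)\bigr).
\]

The basepoint can be slid anywhere along the knot without changing $\cH(D;S)$ or $\Img(S)$. At crossings this is Lemma~\ref{lem:slide}. At a slot of $S$, regard the basepoint as a complex $M$ of copies of $I$ placed beside the slot. The maps $PMP\to MP$ and $PMP\to PM$ are compatible with the maps to $M$. They induce isomorphisms on homology, because $\Pi$ kills complexes of copies of $B$.

\section{The filtration defined by a band}\label{sec:twist}

\subsection{Twisting}
Fix a pointed diagram with a distinguished slot; other slots may be filled with bounded above complexes. Let $\cF(X)$ be the reduced homology at $H=0$ with $X$ in the distinguished slot, and let $V=\cF(B)$.

Since $\Hom(\sigma^a,B)\cong\Hom(I,B)$, there is a saddle map $g_a\colon\sigma^a\to B$, unique up to a scalar in its quantum grading. Likewise there is $f_a\colon B\to\sigma^a$. By uniqueness, multiplication by $\sigma$ takes $g_a,f_a$ to $g_{a+1},f_{a+1}$, and we shall ignore non-zero scalars. In \eqref{eq:twist}, $g_a$ is the projection onto the first term and $f_{-a}$ is the inclusion of the last. Also $f_1=x_l-x_r$. The skein exact sequence is
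\begin{equation}\label{eq:skein}
\cdots\to\cF(\sigma^{a-1})\xrightarrow{\ \alpha\ }\cF(\sigma^a)\xrightarrow{\ g_a\ }V\xrightarrow{f_{a-1}}\cF(\sigma^{a-1})\to\cdots,
\end{equation}
where $\alpha$ raises the degree by one. Define
\[
V_a=\im g_a=\ker f_{a-1}\subset V.
\]
The saddle $I\to B$ is a chain map $I\to\sigma^2$, and multiplying it by $\sigma^a$ gives $\beta\colon\sigma^a\to\sigma^{a+2}$ with $g_{a+2}\beta=g_a$. Thus $V_a\subset V_{a+2}$. The map $B\beta\colon B\sigma^a\to B\sigma^{a+2}$ is an equivalence, since it is a homogeneous endomorphism of $B$ which fixes the saddle.

\begin{lemma}\label{lem:split}
Suppose that both caps of the distinguished $B$ can be joined to the basepoint by arcs of the diagram that avoid the other filled slots. Let $Q$ be the part of $\sigma^b$ in \eqref{eq:twist} formed by the copies of $B$.
\begin{enumerate}[(a)]
\item If $b<0$, then $V\to\cF(Q)$ is injective. If $b>0$, then $\cF(Q)\to V$ is surjective.
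\item In any given degree, $V_b=0$ for $b\ll0$. If the other fillings are bounded, then $V_b=V$ for $b\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Slide both marked points to the basepoint, where their dots vanish. The differentials of $Q$ become zero, which gives (a). Part (b) follows, as $\sigma^b$ differs from $Q$ by a single $I$ in degree $b$.
\end{proof}

Now suppose that there are no other fillings and that the filling $B$ gives a knot $J$. The complement of the slot is then a tangle $T$ with two strands running from left to right, and we write $V_a(T)$. Let $\overline T$ be the reflection of $T$ in a vertical line. Its complexes are dual to those of $T$, and $g_{-a}$ is dual to $f_a$, so
\begin{equation}\label{eq:dual}
V_{-a}(\overline T)=V_{a+1}(T)^\perp .
\end{equation}

\begin{lemma}\label{lem:product}
For two such tangles, $V_a(T)\otimes V_b(T')\subset V_{a+b}(TT')$ inside $\rKh_\F(J\#J')$. In particular $V_a(T)\subset V_{a+b}(T)$ for all $b\geq2$.
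\end{lemma}

\begin{proof}
Write $N(Y)$ for the braid-like closure of $Y$, and put the basepoint on the top strand between $T$ and $T'$. A saddle between the bottom closing arcs gives a map
\[
N(XT)\#N(T'X')\to N(XTT'X'),
\]
natural in $X$ and $X'$. For $X=X'=B$ it splits off the middle circle of $X'X=BB$, and capping off that circle gives the identity of $J\#J'$. The map $\sigma^b\sigma^a\to BB$ given by $g_b$ and $g_a$, followed by this cap, is $g_{a+b}$. This proves the first claim. For the second, take $T'=I$: when $b\geq2$, the first differential in the reduced closure of $\sigma^b$ is zero, so $V_b(I)=\F$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $v_1,\dots,v_N$ be a basis of $V$ adapted to the filtration $(V_a(T))_{a\ \mathrm{even}}$, and let $w_i$ be the least even $a$ with $v_i\in V_a(T)$. If $|w_i-w_j-c|\geq6$ for all $i,j$, then
\[
V_c(T\overline T)=\operatorname{span}\{v_i\otimes v_j^*: w_i-w_j<c\}\subset V\otimes V^*.
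\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $v_j^*\in V_{3-w_j}(\overline T)$. By Lemma~\ref{lem:product}, $v_i\otimes v_j^*\in V_c(T\overline T)$ whenever $c\geq w_i-w_j+5$. This gives one inclusion, both for $c$ and for $1-c$. The two spans have total dimension $N^2$. So do $V_c(T\overline T)$ and $V_{1-c}(T\overline T)$, by \eqref{eq:dual}, since $T\overline T$ is its own reflection.
\end{proof}

\subsection{Closing with a clasp}\label{sec:clasp}
Let $E$ be the clasp obtained by rotating $\sigma^{-2}$ through a right angle:
\[
E\simeq[\,B\to I\xrightarrow{x_t-x_b}I\,],
\]
with $B$ in degree 0. It joins its endpoints as $B$ does. Put the basepoint at a right endpoint of the slot. The projection $E\to\sigma$ gives an exact sequence
\begin{equation}\label{eq:clasp}
\cdots\to\cF(\sigma^n)\to\cF(\sigma^nE)\to\cF(\sigma^{n+1})\xrightarrow{\ \theta\ }\cF(\sigma^n)\to\cdots,
\end{equation}
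where the first map raises the degree by two. The composite $\theta\alpha$ is $x_t-x_b$ on the last factor of $\sigma^nI$. Once $H$ and the dot at the basepoint are set to zero, this is $\pm(x_t+x_b)$, the composite of two saddles. Thus, as morphisms in the homotopy category of the slot with these two relations,
\begin{equation}\label{eq:theta}
\theta\alpha=\pm f_ng_n,\qquad\theta\alpha^2=0,\qquad\theta\beta=0.
\end{equation}
The second equation follows from $g_n\alpha=0$. The third holds because $\sigma^{-1}$ has no term in degree 1.

Over $\F[H]$, let $\varphi\colon\sigma^nE\to\sigma^nB\simeq B$ be the projection, and let $\psi\colon B\to\sigma^nE$ be induced by $x_l-x_r\colon B\to E$. In the reduced complex, both composites are the dot at a left endpoint of $E$ or $B$. Suppose that the filling $B$ gives a knot. By the homotopies in the proof of Lemma~\ref{lem:slide}, this dot is homotopic to $0$ or $H$, according to the parity of the number of crossings passed on the way to the basepoint. That parity changes with the parity of $n$. Call $n$ \emph{good} if
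\begin{equation}\label{eq:good}
\varphi\psi\simeq H,\qquad\psi\varphi\simeq H.
\end{equation}
For $n$ of the good parity this remains true when other slots are filled with $P$, since $x_l\simeq x_r$ there.

Pass to minimal models, and write $\varphi_0,\psi_0$ for the reductions modulo $H$. Taking the coefficient of $H$ in $\psi\varphi=H+dh+hd$ gives $\psi_1\varphi_0+\psi_0\varphi_1=1+\Phi h_0+h_0\Phi$. Hence, for good $n$,
\begin{equation}\label{eq:order1}
\ker\Phi\cap\ker\varphi_0\subset\im\psi_0+\im\Phi\qquad\text{in }\cF(\sigma^nE).
\end{equation}

For a minimal complex $C$ and a subspace $W\subset C/HC$, let $C_W\subset C$ be the preimage of $W$. It is a free subcomplex, and we define $t_m(C_W)$ from its homology.

\begin{proposition}\label{prop:clasp}
Suppose that there are no other fillings, and that $B$ and $\sigma^nE$ give knots $J$ and $K$. Suppose that $V_a=W$ for $n-1\leq a\leq n+2$.
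\begin{enumerate}[(a)]
\item In \eqref{eq:clasp} we have $\theta=0$. If $T$ joins its two top endpoints, then
\[
\rk\rKh_\F(K)\equiv2n+2\dim W-\dim V\pmod4.
\]
\item If $n$ is good, then $\im\varphi_0=\ker\psi_0=W$. Moreover $t_m(K)=t_m(C(J)_W)$ for $m\geq3$, and $t_2(K)\leq t_2(C(J)_W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $V_{n-1}=V_{n+1}$, the images of $\alpha$ and $\beta$ span $\cF(\sigma^{n+1})$. Since $\im g_n=\ker f_n$, equation \eqref{eq:theta} shows that $\theta$ kills both. By \eqref{eq:skein} and \eqref{eq:clasp}, the rank is therefore $2\dim\cF(\sigma^n)+2\dim W-\dim V$. Finally, $\dim\cF(\sigma^n)$ is odd exactly when the closure is a knot, that is, when $n$ is odd.

(b) The map $\varphi_0$ is the surjection onto $\cF(\sigma^{n+1})$ followed by $g_{n+1}$, so its image is $W$. The map $\psi_0$ followed by that surjection is $f_{n+1}$, so $\ker\psi_0\subset W$. Equality follows from $\psi_0\varphi_0=0$.

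We thus have chain maps $\varphi\colon C(K)\to C(J)_W$ and $\psi'=\psi/H\colon C(J)_W\to C(K)$. By \eqref{eq:good}, $H(\psi'\varphi-1)\simeq0$. Also $H^2(\varphi\psi'-1)\simeq0$, because $H$ times any endomorphism of $C(J)$ preserves $C(J)_W$. So the homologies of $C(K)$ and $C(J)_W$ have isomorphic images under $H^2$, and the image of the first under $H$ is a summand of that of the second.
\end{proof}

\section{Bands with prescribed plateaus}\label{sec:probe}

Let $D$ be a knot diagram with disjoint sets of slots $S$ and $S'$, where $S=\{i\}$ or $S=\{i,j\}$. Choose an arc $c$ of $D$ that starts at slot $i$, ends at slot $j$ if there is one, and passes through no slot of $S\cup S'$. Put the basepoint on $c$.

Next to slot $i$, on the side where $c$ starts, insert the cancelling twists $\sigma^{-p_i}\sigma^{p_i}$, with $\sigma^{-p_i}$ nearer to the slot and $p_i>0$ even. Do the same at $j$. Now attach a band, with one foot on $c$ between the two twist regions at $i$. The other foot is at the corresponding point at $j$ or, if $S=\{i\}$, at any fixed later point of $c$. The band follows a route that is independent of the $p$'s, passes over the diagram and avoids the slots. Put a distinguished slot in the band. We call this band a \emph{probe} for $S$; see Figure~\ref{fig:probe}.

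\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw[thick] (-.6,0)--(9,0);
\draw[thick] (-.6,1)--(3.7,1)--(3.7,2.6)--(8,2.6)--(8,1)--(9,1);
\draw[thick] (4.3,1)--(4.3,2)--(7.4,2)--(7.4,1)--cycle;
\draw[fill=white] (0,-.25) rectangle (1.2,1.25); \node at (.6,.5) {$i$};
\draw[fill=white] (1.9,-.25) rectangle (3.2,1.25); \node at (2.55,.5) {$\sigma^{-p}$};
\draw[fill=white] (4.9,-.25) rectangle (6.2,1.25); \node at (5.55,.5) {$\sigma^{p}$};
\draw[fill=white] (5.3,1.75) rectangle (6.5,2.85); \node at (5.9,2.3) {$X$};
\fill (6.8,1) circle (.08);
\end{tikzpicture}
\caption{The shortest probe for a single slot $i$, with the basepoint.}\label{fig:probe}
\end{figure}

Filling the probe with $B$ gives back $D$, up to Reidemeister moves away from the slots. So, with $P$ in the slots of $S'$, we get subspaces $V_b\subset V=\cH(D;S')$, where $V$ and its grading do not depend on the $p$'s. Write $p_{\rm sum}$ and $p_{\min}$ for the sum and the minimum of the $p$'s.

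\begin{proposition}\label{prop:probe}
For each degree $d$ there is a constant $\kappa$, independent of the $p$'s, such that in degree $d$
\[
V_b=\im\bigl(\cH(D;S\cup S')\to\cH(D;S')\bigr)\qquad\text{whenever}\quad\kappa\leq b+p_{\rm sum}\leq p_{\min}-\kappa.
\]
\end{proposition}

\begin{proof}
Both caps of the probe are joined to the basepoint along the band and then along $c$. Thus Lemma~\ref{lem:split} applies with any fillings of the slots in $S\cup S'$.

We first show that $V_b$ contains the image. In degree $d$, the image is unchanged if we replace $P$, in all slots of $S\cup S'$, by a long enough finite subcomplex $P'$. Let $\cG_p(X)$ be the homology with these fillings and with $X$ in the probe. At slot $i$, slide the marked point facing the twists through both twist regions, along the strand that does not carry the foot. Now $\sigma^{-p_i}$ is capped off and can be removed, and $\sigma^{p_i}$ has become a twist in the probe. Doing the same at $j$, we obtain
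\[
\cG_p(X)\cong\cG_0(\sigma^{p_i}X\sigma^{p_j}),
\]
naturally in $X$; here $p_j=0$ if $S=\{i\}$. By Lemma~\ref{lem:split}(b) for $\cG_0$, the map $g_b$ is surjective on $\cG_p$ once $b+p_{\rm sum}$ exceeds a constant. The inclusion follows by naturality of $g_b$.

For the converse, keep $P$ in the slots of $S'$, and let $\cG(X)$ be the homology of the cone of the map from the filling of $S$ by $P$'s to its filling by $I$'s. If $v\in V_b=\ker f_{b-1}$, then the image of $v$ in $\cG(B)$ is killed by $f_{b-1}$. So it is enough to show that $f_{b-1}$ is injective on $\cG(B)$ in degree $d$. As $b-1<0$, Lemma~\ref{lem:split}(a) reduces this to the vanishing of $\cG(I)$ in degree $d-b$.

The cone is an extension of at most two complexes, each with $\Pi$ in some slot of $S$. The complexes $P$, $\Pi$ and $\sigma^{-p}$ lie in degrees at most 0, and $\sigma^p$ lies in degrees at most $p$. Moreover $\Pi\sigma^{-p}$ is equivalent to a complex in degrees at most $-p$. Hence $\cG(I)$ vanishes above degree $p_{\rm sum}-p_{\min}+\text{const}$. This is less than $d-b$ if $\kappa$ is large enough.
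\end{proof}

A probe has only two feet, but it can be used to merge any number of slots. Call a slot \emph{short} if two of its endpoints are joined by an arc of $D$ meeting no other slot.

\begin{lemma}\label{lem:merge}
Let $S$ be a non-empty set of slots in $D$, and let $S_0$ be empty or consist of one further, short, slot. After Reidemeister moves away from all existing slots, and slides of the basepoint, there is a single slot $r$ with $\Img(\{r\}\cup S_0)=\Img(S\cup S_0)$.
\end{lemma}

\begin{proof}
Suppose that $|S|\geq2$. As we travel round the knot, we pass at least twice from one slot of $S$ directly to a different one, and the slot in $S_0$ interrupts at most one of these arcs. So there is a probe for some pair $\{i,j\}\subset S$, with $S'=(S\cup S_0)\setminus\{i,j\}$. Choose the $p$'s and $b$ so that Proposition~\ref{prop:probe} applies to $b$ and $b+2$, in all degrees in which $\rKh_\F(D)\neq0$.

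Fill the probe with $\sigma^bB$, and regard a neighbourhood of this $B$, rotated through a right angle, as a new slot $r$. The rotated $P$ is a complex $[\cdots\to I\to I]$, mapping to $B$ by a saddle. Its last term shows that the image of $\cH(D;S'\cup\{r\})$ in $\cH(D;S')$ contains $V_b$. Since $f_1=x_l-x_r$ kills the saddle, this image lies in $\ker f_{b+1}=V_{b+2}$. Therefore $\Img(S'\cup\{r\})=\Img(S\cup S_0)$. The slot in $S_0$ is still short, and we conclude by induction on $|S|$.
\end{proof}

\section{An odd image inside an even one}\label{sec:J}

Throughout this section, $L$ is a knot of torsion order $k\geq1$. We shall use the spinning construction. For a tangle $T$ whose strands run from left to right, cut $T$ along a moving vertical plane and join the part on the left to its reflection. This gives a concordance from the trivial tangle to $T\overline T$ with only births and saddles. For a long knot $L$, it gives a ribbon disc for $L\#\overline L$.

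\begin{lemma}\label{lem:base}
The knot $K'=L\#\overline L\#L\#\overline L$ has a diagram $D$, with a set of slots $S$ and a further slot $r$, such that $\cH(D;S)$ is one dimensional and
\[
\Img(S)=\F z_1,\qquad\Img(\{r\})=\F z_2 .
\]
Here $z_1,z_2\in\cZ_\infty\setminus\cB_\infty$ are linearly independent modulo $\cB_{k-1}$.
\end{lemma}

\begin{proof}
Let $c\in C(L)\otimes C(\overline L)$ and $c'\in C(\overline L)\otimes C(L)$ be the cycles given by the spun discs. A spun disc, followed by the reverse spun disc on the other side, is isotopic to the identity cobordism of $L$ or $\overline L$. So $c$ and $c'$ are non-degenerate tensors on every page $\cE_m$, including $\cE_\infty$.

The knot $K'$ has two ribbon discs, with classes $z_1=c\otimes c$ and $z_2=(1\otimes c'\otimes1)c$. Both are non-zero on $\cE_\infty$. On $\cE_k$, consider them as tensors for the splitting into the first two and the last two summands. Then $z_1$ has rank 1, while $z_2$ has rank $(\dim\cE_k(L))^2\geq9$. So they are independent there.

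Choose a diagram in which every band of each disc has its own slot, the filling $B$ corresponding to cutting the band. Let $S_1,S_2$ be the two sets of slots. Cutting the bands of one disc gives an unlink, whose components are joined by those bands in the pattern of a tree. By Lemma~\ref{lem:slide}, we may compute $\cH(D;S_i)$ with a crossingless diagram of this unlink. Each $P$ then identifies, up to sign, the dots on two adjacent components. As the graph is a tree, there is no higher Tor, and $\cH(D;S_i)\cong\F$. The class $z_i$ comes from the last terms of the $P$'s, so it spans $\Img(S_i)$. Put $S=S_1$, and apply Lemma~\ref{lem:merge} to $S_2$.
\end{proof}

\begin{proposition}\label{prop:J}
There is a diagram of a knot $J$, with two slots $r'$ and $e$, such that the subspaces $A=\Img(\{r',e\})$ and $U=\Img(\{e\})$ have the following properties.
\begin{enumerate}[(a)]
\item $A\subset U$, $\dim A$ is odd, and $\dim U$ is even.
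\item The torsion order of $J$ is at most $k$.
\item If $k\geq2$, then the images of $A\cap\cZ_1$ and $U\cap\cZ_1$ in $\cE_2$ are $\F\eta$ and $\ker\zeta$. Here $\eta\in\cB_k\setminus\cB_{k-1}$, and $\zeta$ is the reduction of a chain map $C(J)\to\F[H]$ that takes the value $1$ on a cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Attach the probe of Figure~\ref{fig:probe} at the slot $r$ of Lemma~\ref{lem:base}. In the probe put, from left to right, the twists $\sigma^{-p}$, a slot $e$, and a complex $X$. Slide the basepoint to the nearby right endpoint of $X$. Define three functors of $X$ by taking reduced homology at $H=0$:
\[
\cV\text{ with no other filling},\qquad\cU\text{ with $P$ in }e,\qquad\cW\text{ with $P$ in }S\cup\{e\}.
\]
There are natural maps $\nu\colon\cU\to\cV$ and $\mu\colon\cW\to\cV$, and $\mu$ factors through $\nu$. Since $PB\simeq B$, we have $\cU(B)=\cV(B)=V'$, where $V'=\rKh_\F(K')$, and $\cW(B)=\F w$ with $\mu(w)=z_1$.

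By Proposition~\ref{prop:probe}, the filtration defined by $\cV$ has $V'_a=\F z_2$ for $\kappa\leq a\leq p-\kappa$. Fix a good $n>\kappa$, and then take $p$ very large compared with $n$ and the range of degrees of $V'$. Let $J$ be the knot obtained with $X=\sigma^nE$, and let $A$ and $U$ be the images of $\mu$ and $\nu$ for this $X$. The slot $e$ is short, so Lemma~\ref{lem:merge} will replace $S$ by a single slot $r'$ at the end. This does not change $A$ or $U$.

\smallskip
\emph{Step 1: on $\cU$ and $\cW$, every $g_a$ is zero.}
Replace $P$ in $e$ by $I$. This does not change the value of either functor on $B$, and Lemma~\ref{lem:split}(b) then shows that $f_a$ is injective for $a\ll0$. So the same holds with $P$ in $e$, and $g_a=0$ for $a\ll0$. As $P$ consists of copies of $B$, the map $\beta$ is an isomorphism on $\cU$ and $\cW$. Since $g_{a+2}\beta=g_a$, the claim follows. Consequently, on both functors, $\alpha$ is surjective and $f_a$ is injective.

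\smallskip
\emph{Step 2: for $a\in\{n-1,n,n+1\}$, we have}
\begin{equation}\label{eq:star}
\ker\alpha\cap\mu\cW(\sigma^a)=\mu(\ker\alpha),\qquad\ker\alpha\cap\nu\,\cU(\sigma^a)=\nu(\ker\alpha).
\end{equation}
The second equation holds because $\ker\alpha=f_a(V')$ on both $\cU$ and $\cV$. For the first, let $y\in\cW(\sigma^a)$ be non-zero and homogeneous. Since $\beta$ is an isomorphism, the degrees of $\cW(\sigma^b)$ are bounded above independently of $b$. So there is a largest $j\geq0$ with $\alpha^jy\neq0$. Then $\alpha^jy$ is a non-zero multiple of $f_{a+j}(w)$, and $\deg y=\deg z_1-j$.

Suppose that $\deg y$ is at least the lowest degree of $V'$, minus two. Then $j$ is bounded, so $\ker f_{a+j}=\F z_2$ by our choice of $p$. Therefore $\alpha^j\mu(y)$, a non-zero multiple of $f_{a+j}(z_1)$, is non-zero. In particular, \emph{$\mu$ is injective in these degrees}. Now suppose that $\mu(y)\neq0$ and $\alpha\mu(y)=0$. Then $\mu(y)\in f_a(V')$, so $\deg y$ is in this range. This forces $j=0$, and \eqref{eq:star} follows.

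\smallskip
\emph{Step 3: proof of (a).}
Write $\mu_a$ for $\mu$ on $\cW(\sigma^a)$. By Step 1 and \eqref{eq:star}, the map $\alpha\colon\im\mu_n\to\im\mu_{n+1}$ is onto, with kernel spanned by $f_n(z_1)\neq0$. For $\nu$, the kernel is $f_n(V')\cong V'/\F z_2$. So
\begin{equation}\label{eq:drop}
\rk\mu_n-\rk\mu_{n+1}=1,\qquad\rk\nu_n-\rk\nu_{n+1}=\dim V'-1,
\end{equation}
and the second number is even.

We claim that $\dim A=\rk\mu_n+\rk\mu_{n+1}$. By Step 1 and \eqref{eq:star}, the map $\alpha^2\colon\ker\mu_{n-1}\to\ker\mu_{n+1}$ is onto. By \eqref{eq:theta}, $\alpha^2$ lifts to a morphism $\tilde\alpha$ from $\sigma^{n-1}$ to $\sigma^nE$ in the slot, and this commutes with $\mu$. Since $\alpha^2$ is onto on $\cW$, the projection maps $A$ onto $\im\mu_{n+1}$.

Suppose that $y\in\cW(\sigma^nE)$ and that $\mu(y)$ projects to zero. Then $y$ projects to $\alpha^2y'$ for some $y'\in\ker\mu_{n-1}$. The element $y-\tilde\alpha y'$ comes from $\cW(\sigma^n)$, and has the same image under $\mu$ as $y$. Also $\cV(\sigma^n)\to\cV(\sigma^nE)$ is injective, by Proposition~\ref{prop:clasp}(a). Hence the kernel of $A\to\im\mu_{n+1}$ is $\im\mu_n$, proving the claim. The same argument gives $\dim U=\rk\nu_n+\rk\nu_{n+1}$. Now (a) follows from \eqref{eq:drop}.

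\smallskip
\emph{Step 4: proof of (b).}
Write $C(K')=\F[H]\tilde z_2\oplus C_{\rm tor}$, where the cycle $\tilde z_2$ lifts $z_2$. For $W=\F z_2$ we have $C(K')_W=\F[H]\tilde z_2\oplus HC_{\rm tor}\cong C(K')$, which has torsion order $k$. Apply Proposition~\ref{prop:clasp}(b).

\smallskip
\emph{Step 5: proof of (c).}
Since $\im\varphi_0=\F z_2$, we can write $\varphi=\tilde\zeta\cdot\tilde z_2+H\varphi'$, for chain maps $\tilde\zeta\colon C(J)\to\F[H]$ and $\varphi'\colon C(J)\to C_{\rm tor}$. Let $\zeta$ be the reduction of $\tilde\zeta$. The cycle $\psi(\tilde z_2)$ is divisible by $H$, and \eqref{eq:good} gives $\tilde\zeta(\psi(\tilde z_2)/H)=1$.

Choose $\lambda\in\F$ with $\tau=z_1-\lambda z_2\in\cB_\infty$. Then $\tau\in\cB_k\setminus\cB_{k-1}$. Put $\eta=\psi_0(\tau)=\psi_0(z_1)$, which lies in $A\cap\cB_k$. By \eqref{eq:good}, $\varphi'_0(\eta)\equiv\tau$ modulo $\cB_1$. As $k\geq2$, it follows that $\eta\notin\cB_{k-1}$.

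The map $\varphi_0$ factors through $g_{n+1}$, so it vanishes on $\cU$ and $\cW$ by Step 1. Thus $\im\psi_0\subset U\subset\ker\zeta$, and \eqref{eq:order1} shows that the image of $U\cap\cZ_1$ in $\cE_2$ is $\ker\zeta$.

Finally, let $y\in A\cap\cZ_1$ be homogeneous and not in $\cB_1$. By \eqref{eq:order1}, its degree is a degree of $V'$. Write $y=\mu(y')$. By Step 2, \eqref{eq:clasp} and Proposition~\ref{prop:clasp}(a), $\mu$ is injective on $\cW(\sigma^nE)$ in degree $\deg y+1$. So $\Phi y'=0$. Applying \eqref{eq:order1} to $\cW$ gives $y'\in\F\psi_0(w)+\im\Phi$, and hence $y\in\F\eta+\cB_1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The following is the inductive step.

\begin{proposition}\label{prop:step}
If some knot has torsion order $k\geq1$, then there is a ribbon knot of torsion order $k+1$ with $t_{k+1}$ odd.
\end{proposition}

\begin{proof}
Take $J$, $A$ and $U$ from Proposition~\ref{prop:J}, and put $V=\rKh_\F(J)$ and $N=\dim V$, an odd number. Attach a probe for $\{r',e\}$, with parameters $p'$ at $r'$ and $p''\geq p'$ at $e$, and let $T$ be the complementary tangle. By Proposition~\ref{prop:probe},
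\[
V_b(T)=A\qquad\text{for}\quad\kappa\leq b+p'+p''\leq p'-\kappa.
\]
Once $p'$ is fixed, the same band is a probe for $\{e\}$ alone. So, for some $\kappa'$ depending on $p'$,
\[
V_b(T)=U\qquad\text{for}\quad\kappa'\leq b+p''\leq p''-\kappa'.
\]
Let $w_1\leq\dots\leq w_N$ be the weights of Lemma~\ref{lem:end}. Taking $p'$ large, and then $p''$ large, we can arrange that
\begin{equation}\label{eq:gaps}
w_{i+1}-w_i>\Delta\qquad\text{for }i=\dim A\text{ and }i=\dim U,
\end{equation}
where $\Delta$ is as large as we wish in terms of $N$.

Call $n\geq3$ \emph{admissible} if it is good for $T\overline T$ and differs by at least 8 from every $w_i-w_j$. For such $n$, let $K$ and $K_0$ be the closures of $\sigma^nE\,T\overline T$ and $\sigma^nE$. Spinning gives a ribbon concordance from $K_0$ to $K$, so
\[
R=K\#\overline{K_0}
\]
is ribbon. The knot $K_0$ is a twist knot, with $t_m(K_0)=0$ for $m\geq2$. By Lemma~\ref{lem:end}, Proposition~\ref{prop:clasp} applies to $K$, with the complex $C=C(J)\otimes C(J)^*$ and the subspace
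\[
W=\operatorname{span}\{v_i\otimes v_j^*:w_i-w_j<n\}.
\]
It remains to choose $n$.

\smallskip
\emph{The case $k=1$.}
Let $M$ be the number of pairs $(i,j)$ with $w_i-w_j>n$. Proposition~\ref{prop:clasp}(a) gives
\[
\rk\rKh_\F(K)\equiv2n+1-2M,\qquad\rk\rKh_\F(K_0)\equiv2n+1\pmod4.
\]
We shall make $M$ odd, so that $\rk\rKh_\F(R)\equiv3\pmod4$.

Put $\Lambda=100N^3$ and $\Delta=\Lambda^N$. There are only $N-1$ gaps $w_{i+1}-w_i$, so for some $u\in\{1,\Lambda,\dots,\Lambda^{N-1}\}$ none of them lies in $(u,\Lambda u]$. Cut the sequence of weights at the gaps larger than $u$. This divides it into clusters of diameter at most $Nu$, at distances greater than $\Lambda u$ from each other. By \eqref{eq:gaps}, the first $\dim A$ weights form a union of clusters, and so do the last $N-\dim U$. Both numbers are odd, so there are at least two clusters of odd size.

Let $\delta>\Lambda u$ be the distance between the lowest and the highest odd clusters. The differences coming from one ordered pair of clusters lie in an interval of length $2Nu$. These intervals, enlarged by 8 at each end, contain at most $19N^3u$ integers in all. So we can choose a good $n\in[\delta-\Lambda u/2,\,\delta)$ outside all of them. This $n$ is admissible, and $M$ is a sum of products of sizes of clusters. The pair formed by the highest and the lowest odd clusters contributes. No other pair of odd clusters does, since its differences are at most $\delta+2Nu-\Lambda u<n$. Hence $M$ is odd.

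The torsion in the homology of $C$ is killed by $H$, and $HC\subset C_W\subset C$. So the torsion for $C_W$ is killed by $H^2$, and $t_m(R)=0$ for $m\geq3$ by Proposition~\ref{prop:clasp}(b). Now $t_1(R)+t_2(R)$ is odd by \eqref{eq:ranks}, and $t_1(R)$ is even by \eqref{eq:s}. Thus $t_2(R)$ is odd.

\smallskip
\emph{The case $k\geq2$.}
Each $V_b(T)$ is preserved by $\Phi$, since $g_b$ is defined over $\F[H]$. By the normal form for a filtered complex over a field, we may choose the adapted basis to consist of pairs $\{v,\Phi v\}$ and unpaired cycles. The unpaired cycles form a basis of $\cE_2$. By Proposition~\ref{prop:J}(c), exactly one of them, $v_-$, lies in $A$, and exactly one, $v_+$, lies outside $U$. On $\cE_2$, the vector $v_-$ and the functional $v_+^*$ are multiples of $\eta$ and $\zeta$.

By \eqref{eq:gaps}, the difference $w_+-w_-$ exceeds every other difference of weights of unpaired cycles by more than $\Delta$. If $\Delta\geq100N^2$, there is an admissible $n$ strictly between $w_+-w_--\Delta/2$ and $w_+-w_-$. The image of $W\cap\cZ_1(C)$ in $\cE_2(C)$ is then the kernel of $\zeta\otimes\eta$. This element lies in $\cB_k(C^*)$, and it is non-zero on $\cE_k(C^*)$ by the K\"unneth formula. As a functional, it therefore vanishes on $\cZ_k(C)$ but not on $\cZ_{k-1}(C)$.

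We now compute $C_W$. A standard basis of $C$ can be changed in the following two ways.
\begin{itemize}
\item To the source of an arrow of length 1, add basis vectors from $\cZ_1$. Its target changes by a multiple of $H$.
\item To a basis vector not in an arrow of length 1, add targets of arrows of length 1. If this vector is the target of an arrow of length $m$, correct its source by a multiple of $H^{m-1}$.
\end{itemize}
These changes realise every splitting of the flag $\cB_1\subset\cZ_1\subset C/HC$, and in particular one that is compatible with $W$. So we may assume that $C=C'\oplus C''$ and $W=W'\oplus W''$, where $C'$ is the sum of the arrows of length 1 and $W''$ is the hyperplane $\ker(\zeta\otimes\eta)$.

The homology of $C'_{W'}$ is killed by $H^2$. All arrows of $C''$ have length at most $k$, and $\zeta\otimes\eta$ is non-zero on some source $y$ of length $k$. Subtract multiples of $y$ from the other sources, and adjust their targets, so that every basis vector of $C''$ except $y$ reduces into $W''$. Then $C''_{W''}$ is obtained by replacing $y$ with $Hy$, which turns one arrow of length $k$ into an arrow of length $k+1$. By Proposition~\ref{prop:clasp}(b), $t_{k+1}(K)=1$ and $t_m(K)=0$ for $m>k+1$. The same holds for $R$.
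\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The condition is necessary by \eqref{eq:s}. The trefoil has torsion order 1, so Proposition~\ref{prop:step} gives, for each $m\geq2$, a ribbon knot $R_m$ of torsion order $m$ with $t_m(R_m)$ odd. The parities are additive, so by descending induction some connected sum of the $R_m$ has $t_m\equiv\epsilon_m$ for all $m\geq2$. Then $t_1\equiv\epsilon_1$ by \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
For (a), apply Theorem~\ref{thm:parity} with $\epsilon_2=1$ and all other terms zero. For (b), apply it with $\epsilon_1=\epsilon_3=1$ and all other terms zero. The ranks are given by \eqref{eq:ranks}.
\end{proof}

\end{document}
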